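\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\renewcommand{\L}{\mathcal L}
\renewcommand{\O}{\mathcal O}
\renewcommand{\P}{\mathcal P}
\newcommand{\IP}{\mathbb P}
\newcommand{\ox}{\otimes}

\begin{document}

\title{Direct images under semistable modifications: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Esteves and Pacini determined which invertible sheaves on a semistable
modification of a family of nodal curves push forward to torsion-free,
rank-1 sheaves. We give a short proof of their theorem, with all its
assertions and over any locally Noetherian base. The direct image is
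described by one gluing sequence, and its properties are read off from
its sections. We also obtain a shorter route to their isomorphism between
the functors of Caporaso and Pandharipande.
\end{abstract}

\section{Introduction}

The Jacobian of a nodal curve can be compactified in two ways. One may
keep the curve and allow torsion-free, rank-1 sheaves, as did Oda and
Seshadri \cite{OS} and, over the moduli space of stable curves,
Pandharipande \cite{Pand}. Or one may keep the sheaves invertible and
allow rational curves to be inserted at the nodes, as did Caporaso
\cite{C}. The two approaches are related by taking direct images under the
map $\psi\colon Y\to X$ that contracts the inserted curves.

Esteves and Pacini \cite{EP} studied these direct images for families of
curves and inserted chains of any length. Their main result, \cite{EP},
Thm.~3.1, says that the direct image of an invertible sheaf $\L$ is a flat
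family of torsion-free, rank-1 sheaves, of the same degree as $\L$ and
compatible with base change, exactly when $\L$ has degree $-1$, $0$ or $1$
on each contracted chain. It also says that this condition is open, and
determines when $\psi_*\L$ generates $\L$ and when it is invertible. Their
results have been used in the study of Abel maps \cite{CEP} and in the
classification of compactified Jacobians \cite{PT}, \cite{FPV}.

In this note we give a simpler proof of that theorem, which appears below
as Theorem~\ref{main}. On a single curve, a section of $\L$ is a pair: a
section on a partial normalization of $X$ and a section on the inserted
chains, agreeing where the two meet. From this description we find that
each relevant property of $\psi_*\L$ amounts to one condition on degrees,
with no hypothesis on $\L$ (Proposition~\ref{one}). Three parts of the
original argument are then no longer needed.
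\begin{enumerate}
\item In \cite{EP} the cohomology of a chain is computed by an induction
with several cases. Here we count the zeros of one section.
\item In \cite{EP} the invertibility of $\psi_*\L$ is decided by computing
lengths, analyzing a diagram of restriction maps, and examining the signs
of the degrees along the chain. Here we observe that a local generator
cannot vanish on a component of the chain, since cutting it there would
give a function on $X$ with two values at a node.
\item In \cite{EP} families are handled by \'etale localization, twists by
an ample sheaf, a vanishing statement uniform over the base, and
semicontinuity. Here one \v Cech complex over an affine open subset of
$X$ gives openness, flatness and base change.
\end{enumerate}
The outside results used in the proof are all general ones: coherence of
higher direct images and their vanishing above the fiber dimension, the
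local criterion for flatness, and Riemann--Roch and duality on a chain of
lines.

Several ingredients are known. The equivalences in Lemma~\ref{chain}(1)
are those of \cite{EP}, Lemma~2.1, where the role of duality is also
noted, and the use of powers of $\L$ to treat the four openness statements
together is taken from \cite{EP}. Describing direct images by gluing, and
detecting torsion by sections that vanish at both ends of a chain, are
familiar from the work of Nagaraj and Seshadri \cite{NS} and Kausz
\cite{Ka} on Gieseker bundles. Lemma~\ref{bc} is a variant of Knudsen's
\cite{Kn}, Cor.~1.5, and its proof is a standard one, used for instance in
\cite{Bo}. For certain blowups over a discrete valuation ring, Orecchia
\cite{Or}, Sect.~4, treats the case of degree $0$ by means of formal
functions. Our contribution is the simplified proof; no result of
\cite{EP} is assumed in it.

Section~\ref{prelim} fixes terminology and contains two lemmas.
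Section~\ref{adm} proves the theorem. The last two sections are not needed
for that proof. They recover its principal application, the isomorphisms
of functors of \cite{EP}, Thms.~6.1 and 6.3, without the results on
twisters and stability (Thms.~3.2 and 4.1) used there.

\section{Sheaves on curves}\label{prelim}

\subsection{Curves}

Schemes are locally Noetherian. By a \emph{curve} we mean a connected,
reduced, projective scheme of pure dimension 1 over an algebraically closed
field, with at worst nodes as singularities. Its \emph{subcurves} are the
nonempty unions of irreducible components, with the reduced structure. A
\emph{family of curves} is a flat, proper map $X\to S$ with curves as
geometric fibers. A subscript $s$ indicates base change to a geometric
point $s$ of $S$.

\subsection{Sheaves}\label{sheaves}

A coherent sheaf $\I$ on a curve $X$ is \emph{torsion-free} if no nonzero
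local section has finite support, and has \emph{rank $1$} if it is
invertible on a dense open set. Its \emph{degree} is
$\chi(\I)-\chi(\O_X)$. For a family $X/S$, a \emph{torsion-free, rank-$1$
sheaf on $X/S$ of relative degree $d$} is an $S$-flat coherent sheaf whose
geometric fibers are torsion-free, of rank 1 and of degree $d$. For an
invertible sheaf $\L$ and a subcurve $F$ we write $\deg_F\L$ for the degree
of $\L|_F$.

Let $u\colon\F\to\G$ be a map of coherent sheaves on a scheme of finite
type over $S$, with $\G$ flat over $S$. If $u$ is surjective on the
geometric fibers, it is surjective, by Nakayama's Lemma. If it is injective
on them, it is injective with $S$-flat cokernel, by \cite{Mat}, Thm.~22.5.
Both facts hold point by point. So surjectivity and bijectivity of $u$ can
be tested on geometric fibers. The same goes for invertibility of an
$S$-flat coherent sheaf on a family of curves, as one sees by lifting a
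local generator.

\begin{Lem}\label{bc}
Let $\psi\colon Y\to X$ be a proper map of $S$-schemes with fibers of
dimension at most $1$, and $\M$ an $S$-flat coherent sheaf on $Y$. Then
$R^1\psi_*\M$ commutes with every base change $T\to S$. If
$R^1\psi_*\M=0$, then $\psi_*\M$ is $S$-flat and commutes with every such
base change too.
\end{Lem}

\begin{proof}
We may take $S=\operatorname{Spec}A$, $T=\operatorname{Spec}A'$ and $X$
affine. Let $C^\bullet$ be the alternating \v Cech complex of $\M$ for a
finite affine cover of $Y$. It is a bounded complex of flat $A$-modules,
and $C^\bullet\ox_AA'$ computes the cohomology after base change. Suppose
that $H^i(C^\bullet)=0$ for $i>n$, and let $B$ be the module of
$n$-cocycles. Then
\[
0\to B\to C^n\to C^{n+1}\to\cdots\to 0
\]
is exact. Breaking it into short exact sequences from the right, we see
that $B$ is flat and that the sequence remains exact when tensored with
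$A'$. Hence $H^n(C^\bullet)=\operatorname{coker}(C^{n-1}\to B)$ commutes
with base change.

We may always take $n=1$, because higher direct images of a coherent sheaf
under a proper map vanish above the maximal fiber dimension (\cite{EGA},
III, 4.2.2). If $R^1\psi_*\M=0$ we may take $n=0$, and then
$B=H^0(Y,\M)$.
\end{proof}

\subsection{Chains of rational curves}

A \emph{chain} is a curve $E$ with components $C_1,\dots,C_n$, each
isomorphic to $\IP^1$, in which consecutive components meet at one point
and no others meet. Its connected subcurves are its \emph{subchains}. A
pair of \emph{ends} is a pair of distinct smooth points $a\in C_1$ and
$b\in C_n$ of $E$. The dualizing sheaf of $E$ is then $\O_E(-a-b)$.

\begin{Lem}\label{chain}
Let $\M$ be an invertible sheaf on a chain $E$ with ends $a,b$.
\begin{enumerate}
\item The following are equivalent:
\begin{enumerate}
\item[\rm(i)] $\deg_F\M\geq2$ for some subchain $F$;
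\item[\rm(ii)] $H^1(E,\M^{-1})\neq0$;
\item[\rm(iii)] some nonzero section of $\M$ vanishes at $a$ and $b$.
\end{enumerate}
\item $\M$ is globally generated if and only if its degree on each
component is nonnegative. If all these degrees are zero, $\M$ is trivial.
\end{enumerate}
\end{Lem}

\begin{proof}
If (i) holds, then $\chi(\M^{-1}|_F)<0$, so the quotient
$H^1(F,\M^{-1}|_F)$ of $H^1(E,\M^{-1})$ is nonzero. This gives (ii), and
(ii) gives (iii) by duality. Given a section as in (iii), let $F$ be
maximal among the subchains on which it has finitely many zeros. The
section vanishes at two ends of $F$, each of which is $a$, $b$, or a point
on a neighboring component where the section is identically zero. So
$\deg_F\M\geq2$.

In Statement 2 the condition is clearly necessary. If it holds, then on
each component there is a section with any prescribed value at any one
point. So we may prescribe a nonzero value at a point of $E$ and extend in
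both directions, one component at a time. If all degrees are zero, the
resulting section vanishes nowhere.
\end{proof}

\section{Admissibility}\label{adm}

Let $X$ be a curve and $\nu\colon Z\to X$ its normalization at some set of
nodes. For each node $P$ in this set, attach a chain $E_P$ to $Z$ by
identifying its ends with the two points over $P$. We get a nodal curve $Y$
and a map $\psi\colon Y\to X$ extending $\nu$ and sending $E_P$ to $P$.
Such a map is a \emph{semistable modification} of $X$. Throughout, we put
\[
E:=\coprod_P E_P\quad\text{and}\quad D:=Z\cap E.
\]
The subchains of the $E_P$ are the \emph{contracted chains}. Since
inserting a chain adds as many nodes as lines, $\chi(\O_Y)=\chi(\O_X)$.

\begin{Prop}\label{one}
Let $\psi\colon Y\to X$ be a semistable modification of a curve, $\L$ any
invertible sheaf on $Y$, and $v\colon\psi^*\psi_*\L\to\L$ the evaluation
map. Then $\psi_*\L$ has rank $1$ and, with $F$ ranging over the contracted
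chains:
\begin{enumerate}
\item $\deg_F\L\geq-1$ for all $F$ $\iff$ $R^1\psi_*\L=0$ $\iff$
$\deg\psi_*\L=\deg\L$.
\item $\deg_F\L\leq1$ for all $F$ $\iff$ $\psi_*\L$ is torsion-free.
\item $\deg_F\L\geq0$ for all $F$ $\iff$ $v$ is surjective.
\item $\deg_F\L=0$ for all $F$ $\iff$ $\psi_*\L$ is invertible $\iff$ $v$
is bijective.
\end{enumerate}
\end{Prop}

\begin{proof}
The map $\psi$ is an isomorphism over the complement of the finite set
$\psi(E)$. So $\psi_*\L$ has rank 1, and $v$ is bijective off $E$. Push
forward the gluing sequence
\[
0\to\L\to\L|_Z\oplus\L|_E\to\L|_D\to0.
\]
As $\nu$ is finite, $\nu_*(\L|_Z)\to\nu_*(\L|_D)$ is surjective, and
neither $\L|_Z$ nor $\L|_D$ has higher direct images. Therefore:
\begin{enumerate}
\item[(a)] The local sections of $\psi_*\L$ are the pairs $(\sigma,\tau)$
of local sections of $\nu_*(\L|_Z)$ and $\psi_*(\L|_E)$ that agree on $D$,
and every $\tau$ occurs locally in such a pair.
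\item[(b)] $R^1\psi_*\L$ is a skyscraper sheaf with stalks
$H^1(E_P,\L|_{E_P})$.
\end{enumerate}
In particular $\psi_*\O_Y=\O_X$, since functions on a chain are constant.

The first equivalence in Statement 1 follows from (b) and
Lemma~\ref{chain}(1), applied to $\L^{-1}|_{E_P}$. The second follows from
Leray's formula
\[
\chi(\psi_*\L)=\chi(\L)+\operatorname{length}R^1\psi_*\L.
\]

A pair $(\sigma,\tau)$ has finite support on $X$ exactly when $\sigma=0$.
So the torsion of $\psi_*\L$ consists of the sections $\tau$ vanishing on
$D$, and Statement 2 follows from Lemma~\ref{chain}(1).

Since every $\tau$ occurs in a pair, $v$ is surjective along $E_P$ exactly
when $\L|_{E_P}$ is globally generated. So Statement 3 follows from
Lemma~\ref{chain}(2).

We prove Statement 4 by a cycle of implications. If $v$ is bijective, then
$\L|_{E_P}$ is pulled back from the point $P$, so all the degrees are zero.

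If all the degrees are zero, choose a nowhere vanishing $\tau$ on $E_P$ and
complete it to a pair $(\sigma,\tau)$. As $\psi$ is closed, this pair
trivializes $\L$ over a neighborhood of $P$. On that neighborhood
$\psi_*\L\cong\psi_*\O_Y=\O_X$.

Finally, let $\psi_*\L$ be invertible. A surjection of invertible sheaves
is bijective, so by Statement 3 it suffices to rule out a component $C$ of
some $E_P$ with $\deg_C\L<0$. Suppose there is one, and let $a,b$ be the
ends of $E_P$. Choose an affine open set $U$ with $U\cap\psi(E)=\{P\}$ on
which $\psi_*\L$ has a generator $(\sigma,\tau)$. Since $\tau|_C=0$, there
is a section $\tau'$ of $\L|_{E_P}$ equal to $\tau$ on the components
preceding $C$, counting from $a$, and to zero on the rest. Then
$\tau'(a)=\tau(a)$ and $\tau'(b)=0$. Choose a function $e$ on the affine
scheme $\nu^{-1}(U)$ with $e(a)=1$ and $e(b)=0$. By (a), the pair
$(e\sigma,\tau')$ is a section of $\psi_*\L$, so
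\[
(e\sigma,\tau')=h\cdot(\sigma,\tau)\quad\text{for some }h\in\O_X(U).
\]
As $\sigma$ has no zeros outside $\{a,b\}$, we get $e=\nu^*h$. Then
$1=e(a)=h(P)=e(b)=0$, a contradiction.
\end{proof}

Now let $f\colon X\to S$ be a family of curves. A \emph{semistable
modification} of $f$ is a proper map $\psi\colon Y\to X$ such that $Y/S$ is
a family of curves and each $\psi_s$ is a semistable modification of $X_s$.
Following \cite{EP}, an invertible sheaf $\L$ on $Y$ is called
\emph{$\psi$-admissible}, \emph{negatively $\psi$-admissible},
\emph{positively $\psi$-admissible} or \emph{$\psi$-invertible} at $s$ if
its degrees on all contracted chains of $Y_s$ belong, respectively, to
\[
\{-1,0,1\},\qquad\{-1,0\},\qquad\{0,1\},\qquad\{0\}.
\]
When no $s$ is mentioned, the condition is required at all of them.

\begin{Thm}[Esteves--Pacini]\label{main}
Let $\psi\colon Y\to X$ be a semistable modification of a family of curves
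$f\colon X\to S$, and $\L$ an invertible sheaf on $Y$ of relative degree
$d$.
\begin{enumerate}
\item Each of the four conditions above defines an open subset of $S$.
\item For $\L$ to be $\psi$-admissible, it is necessary and sufficient that
$\psi_*\L$ be a torsion-free, rank-$1$ sheaf on $X/S$ of relative degree
$d$ and commute with base change. If so, $R^1\psi_*\L=0$.
\item Suppose $\L$ is $\psi$-admissible, and let
$v\colon\psi^*\psi_*\L\to\L$ be the evaluation map. Then
\begin{align*}
v\text{ is surjective}&\iff\L\text{ is positively $\psi$-admissible},\\
v\text{ is bijective}&\iff\L\text{ is $\psi$-invertible}
\iff\psi_*\L\text{ is invertible}.
\end{align*}
\end{enumerate}
\end{Thm}

\begin{proof}
For each integer $n$, put
\[
S_n:=S\setminus f\big(\operatorname{Supp}R^1\psi_*(\L^{\ox n})\big).
\]
This set is open, because $\psi$ and $f$ are proper. By Lemma~\ref{bc}, a
geometric point $s$ lies in $S_n$ exactly when
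$R^1\psi_{s*}(\L_s^{\ox n})=0$. By Proposition~\ref{one}(1), this means
that $n\deg_F\L_s\geq-1$ for all contracted chains $F$ of $Y_s$. So the
four sets in Statement 1 are
\[
S_1\cap S_{-1},\qquad S_1\cap S_{-2},\qquad
S_2\cap S_{-1},\qquad S_2\cap S_{-2}.
\]

If $\L$ is $\psi$-admissible, then $S_1=S$, that is, $R^1\psi_*\L=0$. By
Lemma~\ref{bc}, $\psi_*\L$ is then $S$-flat and commutes with base change.
These two properties thus hold on either side of the equivalence in
Statement 2, and under the hypothesis of Statement 3, so we may assume
them. Then $(\psi_*\L)_s=\psi_{s*}\L_s$, and $v_s$ is the evaluation map
of $\L_s$. By Subsection~\ref{sheaves}, all the remaining conditions can be
tested on geometric fibers. So Statement 2 follows from
Proposition~\ref{one}(1),(2), and Statement 3 from
Proposition~\ref{one}(3),(4).
\end{proof}

\section{Small modifications}\label{small}

A semistable modification $\psi\colon Y\to X$ of a family $X/S$ is
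\emph{small} if each inserted chain is a single line. If, in addition, $\L$
is an invertible sheaf on $Y$ with degree 1 on each of these lines, we call
$(\psi,\L)$ a \emph{small pair}. Then $\L$ is positively
$\psi$-admissible. For a small pair over a single curve, the restriction
$H^0(E,\L|_E)\to H^0(D,\L|_D)$ is bijective, so (a) above gives
\begin{equation}\label{nu}
\psi_*\L=\nu_*(\L|_Z).
\end{equation}

The next result is essentially \cite{EP}, Props.~5.4 and 5.5. The
presentation of $\IP_X(\I)$ used in the proof goes back to Esteves and
Kleiman \cite{EK}, Lemma~3.1.

\begin{Prop}\label{bij}
Let $X/S$ be a family of curves. Then $(\psi,\L)\mapsto\psi_*\L$ and
$\I\mapsto(\IP_X(\I)\to X,\O(1))$ are inverse bijections between the
isomorphism classes of small pairs and those of torsion-free, rank-$1$
sheaves on $X/S$. They preserve degrees and commute with base change.
\end{Prop}

\begin{proof}
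Given $\I$, let $w\colon W\to X$ be the structure map of
$W:=\IP_X(\I)=\operatorname{Proj}\operatorname{Sym}\I$. Where $\I_s$ is not
invertible, $X_s$ has a node, with complete local ring $K[[x,y]]/(xy)$, and
the completion of $\I_s$ is $K[[x]]\oplus K[[y]]$; see \cite{Sesh}, Part~8.
Over that ring, $W_s$ is given by $yp=xq=0$ in the projective line with
coordinates $(p:q)$. So $W_s$ is obtained by inserting a line at each such
node, and $\O(1)$ has degree 1 on it.

Locally on $X$ there is thus an exact sequence
$0\to\N\to\O_X^2\to\I\to0$, and it stays exact on fibers because $\I$ is
flat. Let $\pi\colon\IP^1_X\to X$ be the projection. The ideal of $W$ in
$\IP^1_X$ is the image of the induced map
$\alpha\colon(\pi^*\N)(-1)\to\O_{\IP^1_X}$. The map $\alpha_s$ is injective
over the dense open set where $\I_s$ is invertible, and its source is a
subsheaf of a locally free sheaf on a reduced scheme. So $\alpha_s$ is
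injective. By Subsection~\ref{sheaves}, $\alpha$ is injective and $W$ is
$S$-flat. Hence $(w,\O(1))$ is a small pair. Applying $\pi_*$ to
\[
0\to\pi^*\N\to\O_{\IP^1_X}(1)\to\O_W(1)\to0,
\]
and using $\pi_*\pi^*\N=\N$ and $R^1\pi_*\pi^*\N=0$, we see that the
natural map $\I\to w_*\O_W(1)$ is bijective.

Conversely, let $(\psi\colon Y\to X,\L)$ be a small pair. By
Theorem~\ref{main}, $\I:=\psi_*\L$ is a torsion-free, rank-1 sheaf on $X/S$
of the same degree, it commutes with base change, and $v$ is surjective. So
$v$ defines an $X$-map $u\colon Y\to W=\IP_X(\I)$ with $u^*\O(1)\cong\L$.
By \eqref{nu}, the curves $Y_s$ and $W_s$ have lines inserted at the same
nodes. Being an $X_s$-map, $u_s$ is the identity on the partial
normalization, and it has degree 1 on each line. Hence $u_s$ is an
isomorphism. As $Y$ and $W$ are flat and of finite type over $S$, so is $u$
an isomorphism (\cite{EGA}, IV, 17.9.5).
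\end{proof}

\section{Functorial isomorphisms}

Fix integers $d$ and $g\geq2$. A curve of arithmetic genus $g$ is
\emph{stable} if its dualizing sheaf $\omega$ is ample, and
\emph{quasistable} if it is a small modification of a stable curve. We use
the standard stabilization theorem (\cite{Kn}; \cite{St}, Tag 0E8A): a
family of quasistable curves is a small modification of a family of stable
curves, its \emph{stable model}, which is unique up to unique isomorphism.
(Uniqueness is stated in \cite{St} for contractions with
$\psi_*\O_Y=\O_X$ and $R^1\psi_*\O_Y=0$ after any base change. These
equalities hold for all semistable modifications, by Section~\ref{adm}.)

Let $\P_{d,g}(S)$ be the set of families of quasistable curves of genus $g$
over $S$ with an invertible sheaf of relative degree $d$ that has degree 1
on each inserted line. Let $\J_{d,g}(S)$ be the set of families of stable
curves of genus $g$ over $S$ with a torsion-free, rank-1 sheaf of relative
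degree $d$. Both are taken up to isomorphism and up to tensoring with
invertible sheaves from $S$.

For a torsion-free, rank-1 sheaf $\F$ on a curve of genus $g$ and a
subcurve $V$, let $\F_V$ be $\F|_V$ modulo torsion, and put
\[
\beta_\F(V):=\chi(\F_V)-\frac{\deg_V\omega}{2g-2}\,\chi(\F).
\]
A sheaf $\I$ on a stable curve is \emph{semistable} (resp.~\emph{stable})
if $\beta_\I(V)\geq0$ (resp.~$>0$) for all proper subcurves $V$. If $\L$ is
invertible of degree $d$, and $V$ meets the rest of the curve in $k_V$
points, adjunction gives
\[
\beta_\L(V)=\deg_V\L-d\,\frac{\deg_V\omega}{2g-2}+\frac{k_V}{2}.
\]
So Caporaso's Basic Inequality says that $\beta_\L\geq0$ on $V$ and on its
complementary subcurve. Accordingly, the sheaf $\L$ of a small pair over a
stable curve is \emph{balanced} if $\beta_\L(V)\geq0$ for all $V$, and
\emph{stably balanced} if moreover equality occurs only when
$V\supseteq Z$. Imposing these conditions on geometric fibers defines
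subfunctors $\J^{ss}_{d,g}$, $\J^s_{d,g}$, $\P^b_{d,g}$ and
$\P^{sb}_{d,g}$.

\begin{Thm}[Esteves--Pacini]
Direct image to the stable model is an isomorphism of functors
$\P_{d,g}\to\J_{d,g}$, with inverse $(X,\I)\mapsto(\IP_X(\I),\O(1))$. It
identifies $\P^b_{d,g}$ with $\J^{ss}_{d,g}$ and $\P^{sb}_{d,g}$ with
$\J^s_{d,g}$.
\end{Thm}

\begin{proof}
The first assertion follows from Proposition~\ref{bij}, the uniqueness of
stable models and the projection formula. For the second, let
$(\psi\colon Y\to X,\L)$ be a small pair over a stable curve, and put
$\I:=\psi_*\L$. The map $V\mapsto\nu(V)$ is a bijection from the subcurves
of $Y$ contained in $Z$ to the subcurves of $X$. For such $V$, \eqref{nu}
gives $\I_{\nu(V)}=\nu_*(\L|_V)$. Since $\chi(\I)=\chi(\L)$ and
$\omega_Y|_Z\cong\nu^*\omega_X$, we get
\[
\beta_\L(V)=\beta_\I(\nu(V)).
\]
In particular $\beta_\L(Z)=0$. Every subcurve of $Y$ is obtained from such
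a $V$, or from $V=\emptyset$, by adding inserted lines. These are pairwise
disjoint, and adding a line $C$ increases $\beta_\L$ by $2-\#(C\cap V)$.
This number is nonnegative, and is positive if $V=\emptyset$. So being
balanced, or stably balanced, can be tested on the subcurves contained in
$Z$. On those, the conditions are the semistability, or the stability, of
$\I$.
\end{proof}

\end{document}
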